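# On Darboux Integrability of Equations of the Rabelo Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all Darboux integrable equations $u_{xt}=a(u)u_{xx}+B(u,u_x)$ with nonconstant $a$, without restricting the form of the two functions or the order of the characteristic integrals. They make up seven explicit families, which contain the two Rabelo equations whose general solutions were known. Among the equations $u_{xt}=f(u)+g(u)_{xx}$ with $fg''\not\equiv0$, exactly one more is Darboux integrable up to equivalence, namely $u_{xt}=e^{-2u}+(e^u)_{xx}$. We obtain its general solution in terms of two plane curves.

*Key words:* nonlinear PDEs; Darboux integrability; transformations; general solutions

## 1. Introduction

In [1] A. Sakovich and S. Sakovich studied four equations of Rabelo [2],
$$u_{xt}=1+\tfrac12(u^2)_{xx},\quad u_{xt}=u+\tfrac16(u^3)_{xx},\quad u_{xt}=e^u-(e^u)_{xx},\quad u_{xt}=\sin u-(\sin u)_{xx},$$
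called the quadratic, cubic, exp- and sine-Rabelo equations. They obtained the general solutions of the first and third, and related the other two to the sine-Gordon equation. Both solved equations are Darboux integrable. Here we determine all equations with this property in the class
$$u_{xt}=a(u)u_{xx}+B(u,u_x),\qquad a'\not\equiv0. \tag{1}$$

All functions are holomorphic, and we work near a generic point. The characteristic derivatives of (1) are $D_x$ and $D=D_t-aD_x$. A $D$-integral is a function of $x$, $t$, $u$ and finitely many derivatives of $u$ that is annihilated by $D$ by virtue of (1); $D_x$-integrals are defined likewise. The equation is *Darboux integrable* if it has two functionally independent integrals of each kind [3]. Equations are *equivalent* if they are related by $u\to c_1u+c_2$, $x\to c_3x+c_4t$, $t\to c_5t$ with complex constants. A *quasi-polynomial* is a solution of a homogeneous linear ODE with constant coefficients.

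**Theorem.** *Equation (1) is Darboux integrable if and only if it is equivalent to one of the following, where $\alpha,\beta,\gamma$ are constants:*
$$u_{xt}=uu_{xx}+G(u_x), \tag{2}$$
$$u_{xt}=e^u\bigl(u_{xx}+\tfrac12u_x^2+\gamma\bigr), \tag{3}$$
$$u_{xt}=e^u\bigl(u_{xx}+u_x^2+\gamma+\beta\sqrt{u_x^2+\gamma}\,\bigr), \tag{4}$$
$$u_{xt}=e^{-2u}+(e^u)_{xx}, \tag{5}$$
$$u_{xt}=e^u\bigl(u_{xx}+\tfrac12u_x^2\bigr)+e^{-u/2}u_x, \tag{6}$$
$$u_{xt}=1+\bigl((u^3+\gamma u)u_x+\tfrac32u^2\bigr)_x, \tag{7}$$
$$u_{xt}=\bigl(a(u)u_x+m(u)\bigr)_x. \tag{8}$$
*In (2), $G(-\Psi'/\Psi)=-(\Psi'/\Psi)'$ for a quasi-polynomial $\Psi$ with nonconstant $\Psi'/\Psi$. In (8), one of the following holds:*

- *$m=0$ and $a$ is a quasi-polynomial;*
- *$m=u$ and $a$ is a polynomial;*
- *$m=e^u$ and $a-\alpha e^u$ is a polynomial in $e^{-u}$;*
- *$m=u^2$ or $m=\cosh u$, and $a=\alpha m+\beta m'$.*

Some of these families overlap. The quadratic Rabelo equation is (2) with $\Psi=\cos$, and the exp-Rabelo equation is equivalent to (4) with $\beta=0$, $\gamma=-1$. Selecting the entries for which $B-a'u_x^2$ does not depend on $u_x$, we get the following.

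**Corollary.** *An equation $u_{xt}=f(u)+g(u)_{xx}$ with $fg''\not\equiv0$ is Darboux integrable if and only if it is equivalent to the quadratic Rabelo equation, the exp-Rabelo equation or equation (5).*

In Section 2 we derive a first necessary condition. Sections 3–5 treat equations (2)–(6). In Section 6 we derive a second necessary condition, in Section 7 we obtain (7) and (8), and in Section 8 we show that nothing else occurs. Section 9 summarizes the results.

The closest earlier results are the following. Calogero [4] solved (2) in quadratures for every $G$, and Pavlov [5] did so by a reciprocal transformation. Individual polynomial equations of class (1) were transformed to Klein–Gordon equations in [6]. Hone, Novikov and Wang [7] classified an eight-parameter polynomial family of this form by higher symmetries, a different notion of integrability. Darboux integrable equations $u_{xy}=F(x,y,u,u_x,u_y)$ were studied by Goursat [8] and by Zhiber and Sokolov [9], and Startsev [10] has recently added new ones. We have not found (5)–(7) in the literature, and they are not contact equivalent to any equation of that form. Our proof uses the method of characteristic Lie algebras [11] and the theory of quasi-exactly solvable operators [12].

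## 2. Characteristic integrals

We write $p=u_x$ and take $t$, $x$, $u$, $p_k=D_x^ku$, $q_k=D^ku$ $(k\ge1)$ as coordinates. Then
$$Dx=-a,\qquad Dp=B,\qquad [D,D_x]=a'p\,D_x. \tag{9}$$
Considering the highest variable present, we see that a $D$-integral contains neither $u$ nor any $q_k$, and that a $D_x$-integral contains no $p_k$.

If $I$ and $J$ are independent $D$-integrals, then there are $D$-integrals of all sufficiently high orders. Indeed, $\partial=(D_xI)^{-1}D_x$ commutes with $D$, so $I,J,\partial J,\partial^2J,\dots$ are $D$-integrals. The first relation among them would be an ODE for $J$ as a function of $I$. A first integral of that ODE would be annihilated by both $D$ and $D_x$, hence constant, and this would be an earlier relation. So the orders are unbounded, and eventually $\partial$ raises the order by one at each step.

A $D_x$-integral $W$ is annihilated by $\partial_p$ and by
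$$\mathcal X=\partial_x+p\,\partial_u+\sum_k(D_xq_k)\,\partial_{q_k}.$$
Unless $W=W(t)$, it contains some $q_k$, and $DW,D^2W,\dots$ are $D_x$-integrals of all higher orders. A vector field annihilating them is determined by finitely many of its components. Hence the iterated brackets of $\partial_p$ and $\mathcal X$ span a distribution of finite rank.

**Lemma 1.** *If (1) is Darboux integrable, then there is a finite-dimensional space $V$ of functions of $p$ that contains $1$ and is invariant under all the operators*
$$\mathcal L_u=B(u,p)\,\partial_p-a'(u)\,p.$$

*Proof.* Put $X_k=\mathcal X(D^kx)$. By (9), $X_0=1$ and $X_{k+1}=(\mathcal L_u+D_0)X_k$, where $D_0=\sum_{j\ge0}q_{j+1}\partial_{q_j}$ and $q_0=u$. The fields $\operatorname{ad}_{\partial_p}^j\mathcal X$ are linearly dependent, so all $X_k$ satisfy one linear ODE in $p$, $RX_k=0$. Take $R$ monic and of least order.

The operator $R\mathcal L_u-D_0(R)$ also annihilates every $X_k$. Hence $D_0(R)$ is the remainder of $R\mathcal L_u$ on right division by $R$. If $q_j$ were the highest of the variables $q_0,q_1,\dots$ in $R$, then $D_0(R)$ would contain $q_{j+1}$, whereas the remainder would not. Thus $R$ depends on $p$ only, the remainder is zero, and we can take $V=\ker R$. ∎

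As shown in the Appendix, Lemma 1 leaves three forms of $B$:
$$B=a'(u)G(p), \tag{I}$$
$$B=\tfrac1n\,a'(u)p^2+b(u)p+c(u),\qquad n=1,2,\dots, \tag{II}$$
$$B=a'(u)\,S\,\bigl(\mu_1S+\mu_2(p-p_0)+\epsilon(u)\bigr),\qquad S^2=(p-p_0)^2+c_0. \tag{III}$$
In (III), $\mu_1,\mu_2,p_0$ and $c_0\ne0$ are constants, and $\epsilon$ is nonconstant.

We use two theorems of Lie [13] on finite-dimensional algebras of holomorphic vector fields near a generic point.

**(L1)** On a line, such an algebra is spanned in a suitable coordinate by the first one, two or three of $\partial_z$, $z\partial_z$, $z^2\partial_z$. Consequently, if it properly contains $\langle\partial_u\rangle$, the coefficients of its fields span $\langle1,u\rangle$, $\langle1,u,u^2\rangle$, $\langle1,e^{\lambda u}\rangle$ or $\langle1,e^{\lambda u},e^{-\lambda u}\rangle$.

**(L2)** In a plane, such an algebra either preserves a field of directions or consists, in suitable coordinates, of projective vector fields.

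## 3. The Calogero equation

Let $a=u$ and $B=G(p)$. Lemma 1 excludes $G=0$. Put $\tau=\int dp/G$ and $\Psi=\exp(-\int p\,d\tau)$. Then $p=-\Psi'/\Psi$ and $G=dp/d\tau$, and the functions $\tau-t$ and $\Psi D_x\tau$ are $D$-integrals for any $G$.

Since $\mathcal L_u=\Psi^{-1}\partial_\tau\Psi$, we have
$$D_xD^kx=\mathcal L_u^k1=\Psi^{(k)}/\Psi.$$
By Lemma 1, Darboux integrability requires $R(\partial_\tau)\Psi=0$ for some nonzero polynomial $R$. Conversely, $R(D)x$ is then a $D_x$-integral independent of $t$. This gives (2).

If the least degree of $R$ is $N$, the fields $\operatorname{ad}^j_{\partial_p}\mathcal X$ with $j<N$ are independent on the variables $x,Dx,\dots,D^{N-1}x$. The least order of a nontrivial $D_x$-integral is therefore $N-1$, so the orders occurring in the Theorem are unbounded.

## 4. The exponential equations

Let $a=e^u$ and $B=e^uG(p)$, where again $G\ne0$. Put
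$$y=x+\int\frac{dp}G,\qquad U=u+\int\frac{p\,dp}G,\qquad h=G\exp\Bigl(-\int\frac{p\,dp}G\Bigr),\qquad w=\int\frac{dp}h.$$
Then $Dy=0$, the operator $\partial=(D_xy)^{-1}D_x$ commutes with $D$, and $\partial U=p$, $Dw=e^U$. With $\Pi(w)$ defined by $\Pi'(w)=p$, this gives
$$\partial Dw=\Pi'(w)\,Dw. \tag{10}$$
Hence $J=\partial w-\Pi(w)$ is a second $D$-integral.

Use $y,w,Dw,D^2w,\dots$ as coordinates in place of $x,p,u,q_1,\dots$. Since $J$ depends on $p_2$, the $D_x$-integrals are the functions annihilated by the prolongations of $\partial_w$ and $\partial_y+\Pi\partial_w$. Prolongations of linearly independent fields on a line are pointwise independent, by the Wronskian criterion. So a nontrivial $D_x$-integral exists if and only if $\partial_w$ and $\Pi\partial_w$ generate a finite-dimensional algebra.

By (L1), this means that $h=dp/dw$ is constant or proportional to $\sqrt{p^2+\gamma}$. Since $(G/h)'=p/h$, we obtain exactly equations (3) and (4).

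The contact transformation $(x,u)\mapsto(y,U)$ takes them to $U_{yt}=e^Uh(U_y)$. Thus (3) becomes the Liouville equation, and (4), including the exp-Rabelo equation, becomes the known Darboux integrable equation $U_{yt}=e^U\sqrt{U_y^2+\gamma}$ [9].

## 5. The equation $u_{xt}=e^{-2u}+(e^u)_{xx}$

Put $v=e^u$ in (5). From (9) we get
$$D_xDv=pDv+1/v,\qquad D_xD^2v=p\,(D^2v-1),\qquad D(p_2+p^2)=3vp\,(p_2+p^2).$$
The second identity shows that $W=(D^2v-1)/v$ is a $D_x$-integral.

By the third, $\partial=\rho D_x$ with $\rho=(p_2+p^2)^{-1/3}$ commutes with $D$, and $D\rho=-\partial v$. Applying $\partial$ to the identity $\rho\,\partial^2v-\partial\rho\,\partial v=v$, we find that $I=(\partial^2\rho+1)/\rho$ is a $D$-integral. The integrals $t,W$ and $I,\partial I$ show that (5) is Darboux integrable.

To solve it, we pass to the constant-characteristic form, as in [1]. With $y$ constant along the characteristics of $D$, equation (5) becomes
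$$x_t=-v,\qquad x_y=vv_{yt}-v_yv_t,$$
and the integral $W$ gives $v_{tt}=W(t)v+1$.

Choose a plane curve $\mathbf T(t)$ with $\mathbf T'''=W\mathbf T'$ and $\mathbf T'\wedge\mathbf T''=1$, where $\wedge$ is the determinant. Then $\mathbf T\wedge\mathbf T'$ solves the linear equation for $v$, and the components of $\mathbf T'$ span the solutions of its homogeneous part. Hence $v=(\mathbf T-\mathbf Y)\wedge\mathbf T'$ for some plane curve $\mathbf Y(y)$. The Plücker identity gives $vv_{yt}-v_yv_t=\mathbf Y'\wedge(\mathbf T-\mathbf Y)$, and we obtain
$$e^u=(\mathbf T-\mathbf Y)\wedge\mathbf T',\qquad x=\mathbf Y\wedge\mathbf T+\int\mathbf Y\wedge d\mathbf Y-\int\mathbf T\wedge d\mathbf T. \tag{11}$$

Conversely, any curve $\mathbf Y(y)$ and any curve $\mathbf T(t)$ with $\mathbf T'\wedge\mathbf T''=1$ give a solution wherever $vx_y\ne0$. So (11) describes all local solutions of (5). The expression for $x$ is the one classically used to construct improper affine spheres from two plane curves. For example, $\mathbf T=(t,t^2/2)$ and $\mathbf Y=(0,y)$ give $e^u=t^2/3-x/t$.

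For equation (6), put $X=x-2/p$ and $U=u+2\log p$. Then $U_X=p$, $DX=2e^{-U/2}$ and $Dp=\frac12e^U+e^{-U/2}p^2$. This contact transformation takes (6) to
$$U_{Xt}=\tfrac12e^U+4\bigl(e^{-U/2}\bigr)_{XX},$$
which is equivalent to (5).

A $D$-integral of order at most one satisfies $I_t-aI_x+BI_p=0$ with $I_u=0$. For (5), (6) and (7), splitting with respect to $u$ shows that $I$ is constant. None of these equations is therefore contact equivalent to an equation $u_{xy}=F(x,y,u,u_x,u_y)$.

## 6. The second necessary condition

From now on we assume that (1) is Darboux integrable, and we write it as $u_{xt}=(au_x)_x+L$ with $L=B-a'p^2$.

Consider the jets at $y=0$ of parametrized curves $(x(y),u(y))$, with coordinates $x,u,x_1,u_1,\dots$ and total derivative $D_y$. Thus $p=u_1/x_1$ and $D_x=x_1^{-1}D_y$.

A vector field on this jet space is a variation $(\delta x(y),\delta u(y))$ of the curve. We write it as $\delta x\,\partial_x+\delta u\,\partial_u$, with coefficients taken at the running point $y$. The bracket is $[Y,Y']=\delta_YY'-\delta_{Y'}Y$. Vector fields of the $(x,u)$-plane are special cases.

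Spans are taken over functions on the jet space, which are constant in $y$. In a product $fY$ with a capital letter, $f$ is such a function.

Put $\Delta Y=[Y,D_y]$. Then $\Delta$ is a derivation of the bracket, it vanishes on plane fields, and $\Delta(fY)=f\Delta Y-(D_yf)Y$. Let
$$H=\partial_u,\qquad Z=-a\,\partial_x+\Bigl(\int_0^yL\,dx\Bigr)\partial_u,\qquad\text{so that}\qquad \Delta Z=Lx_1H.$$
We have $Zx=-a$ and $Zp=B$, and by induction $\partial_t+Z$ acts on functions of $t,x,p_1,p_2,\dots$ as $D$ does.

Hence $H$ and $\partial_t+Z$ annihilate all $D$-integrals and their $D_y$-derivatives. By Section 2, these functions determine all but finitely many of the coordinates $p_k$ and $x_k$. So the span $M$ of $\partial_x$, $H$, $Z$ and their iterated brackets has finite rank.

**Lemma 2.** *There are a constant $\kappa$ and a function $\phi(u)$ such that $L_u-\kappa L=\phi'(u)p$.*

*Proof.* Call the number of letters $Z$ in a bracket its level. For a bracket $Y$, the field $\Delta Y$ is a combination of brackets of lower level whose coefficients depend only on $u,x_1,u_1$. This holds because $H$ and $Z$ preserve such functions.

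Choose a basis $Y_1,\dots,Y_N$ of $M$ among the brackets, level by level. We claim that in the expansion $Y=\sum\lambda_iY_i$ of any bracket, the $\lambda_i$ depend on $u$ only. Apply $\Delta$ and use induction on the level. Each $D_y\lambda_i$ is then an affine function of the $\lambda_j$ with coefficients of order at most one. Comparing highest derivatives shows that the $\lambda_i$ have order zero. They are independent of $x$ because all the fields are.

Let $\Omega=Y_1\wedge\dots\wedge Y_N$. Its Lie derivatives along $H$ and $Z$ are $\kappa(u)\Omega$ and $\phi(u)\Omega$. Its Lie derivative along $D_y$ is zero, since $\Delta$ lowers the level. The relation $[H,D_y]=0$ shows that $\kappa$ is constant. The relation $[Z,D_y]=Lx_1H$ gives $-D_y\phi=(\kappa L-L_u)x_1$. ∎

After rescaling $u$, we therefore have
$$u_{xt}=\bigl(a(u)u_x+m(u)\bigr)_x+e^{\kappa u}G(u_x),\qquad \kappa=0\text{ or }1.$$
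Adding a multiple of $H$ to $Z$, we may take
$$Z=z\,\partial_u+P,\qquad z=\int_0^y\omega\,dy,\qquad \omega=e^{\kappa u}G(p)x_1,\qquad P=-a\,\partial_x+m\,\partial_u.$$
Then $\Delta Z=\omega H$.

Let $\mathfrak k$ be the Lie algebra of plane fields lying in $M$. It is finite-dimensional, because applying $\Delta$ to a shortest linear relation among plane fields shows that its coefficients can be taken constant. It contains $\partial_x$, $\partial_u$ and
$$[H,Z]-\kappa Z=P'-\kappa P,$$
where the prime differentiates the coefficients.

## 7. The equations with a first-order integral

Suppose that $\omega$ is a total derivative. The equation can then be written as
$$u_{xt}=(au_x+m)_x+k,\qquad k=0\text{ or }1,$$
and $u_t-au_x-m-kx$ is a $D_x$-integral. The algebra $\mathfrak k$ contains
$$X=-a\,\partial_x+(m+kx)\,\partial_u.$$
Conversely, if $\partial_x$, $\partial_u$ and $X$ generate a finite-dimensional algebra, its differential invariants are $D$-integrals. So we must decide when this happens.

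**The case $k=0$.** Projecting to the $u$-line and using (L1), we may take $m=0$, $u$, $e^u$, $u^2$ or $\cosh u$. The functions $h(u)$ with $h\partial_x\in\mathfrak k$ form a finite-dimensional space invariant under $\partial_u$ and $m\partial_u$. Its elements are restricted as follows, and bracketing $X$ with $\partial_u$ provides one of them.

| $m$ | the space consists of | and contains |
|---|---|---|
| $0$ | quasi-polynomials | $a'$ |
| $u$ | polynomials | $a'$ |
| $e^u$ | polynomials in $e^{-u}$ | $a'-a$ |
| $u^2$ | constants | $a''$ |
| $\cosh u$ | constants | $a''-a$ |

This gives the cases listed for (8). In each of them, $\partial_u$, $X$, $[\partial_u,X]$ and finitely many fields $h\partial_x$ span a Lie algebra.

**The case $k=1$.** If $a$ and $m$ are both affine, $X$ is an affine field and we have a case of (2). Assume that they are not both affine.

Suppose first that $\mathfrak k$ preserves a field of directions. By translation invariance this field is constant, and it is not $\partial_x$ because $[\partial_x,X]=\partial_u$. Write it as $\partial_u+c\,\partial_x$. Invariance means $a'=-c(m'+c)$, so $m''\ne0$. In the coordinates $s=x-cu$ and $u$,
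$$X=(\mathrm{const}-cs)\,\partial_s+(m+cu+s)\,\partial_u,\qquad m'\partial_u\in\mathfrak k.$$
The field $\operatorname{ad}_X^j(m'\partial_u)$ has leading term $s^jm^{(j+1)}\partial_u$ in $s$. Hence $m$ is a polynomial, and $u\partial_u\in\mathfrak k$. Separating $X$ into eigenvectors of $\operatorname{ad}(u\partial_u)$, we get $s\partial_u,\,u^2\partial_u\in\mathfrak k$. This is impossible, since
$$[s^i\partial_u,[s^j\partial_u,u^2\partial_u]]=2s^{i+j}\partial_u. \tag{12}$$

By (L2), $\mathfrak k$ therefore preserves the straight lines of some coordinate system. These satisfy an ODE $x_{uu}=f(w)$, $w=x_u$, where $f=f_0+f_1w+f_2w^2+f_3w^3$. The coefficients are constant by translation invariance. The field $X$ is a symmetry of this ODE if and only if
$$a''+m''w+(2m'+3w)f=(a'+m'w+w^2)f'.$$
The coefficients of $w^3$ and $w^2$ give $f_2=f_3m'$ and $2f_1=3f_3a'$. Hence $f_3=f_2=f_1=0$. What remains is $m''=-3f_0$ and $a''=\frac23m'm''$, which is equation (7) up to equivalence.

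Conversely, for (7) put $\xi=x+u^2/2$. In the coordinates $(\xi,u)$ the three generators are
$$\partial_\xi,\qquad \partial_u+u\partial_\xi,\qquad \xi\partial_u-\gamma u\partial_\xi+u(u\partial_u+\xi\partial_\xi),$$
and all are projective. So (7) is Darboux integrable. Linearizing its characteristic system, we obtain the general solution
$$u=-\frac{\psi_t}{\psi},\qquad x=-\frac{\psi_{tt}}{\psi}-\frac{u^2}2-c(t),\qquad\text{where}\quad\psi_{ttt}+\gamma\psi_t+c'(t)\psi=0.$$
Here $c(t)$ is arbitrary and $\psi(y,t)$ is any one-parameter family of solutions with $x_y\ne0$.

## 8. The remaining equations

Now let $\omega$ not be a total derivative. For form (I), Lemma 2 gives $a''=\kappa a'$, and Sections 3 and 4 apply. So assume that $B$ is not of form (I). Then $P'-\kappa P$ is nonconstant.

For form (II), Lemma 2 makes $(1/n-1)a'$ and $c$ proportional to $e^{\kappa u}$.

For form (III), it does the same to the coefficients of $1$, $p^2$, $S$ and $(p-p_0)S$ in $L$. The coefficient of $S$ is $a'\epsilon$, so $a'$ is not proportional to $e^{\kappa u}$. This forces $\mu_1=1$, $\mu_2=0$ and $p_0^2+c_0=0$.

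Up to equivalence, three cases remain:
$$u_{xt}=(au_x+m)_x+e^u, \tag{A}$$
$$u_{xt}=au_{xx}+a'(u_x^2/n+\gamma)+m_x,\qquad a=u\text{ or }e^u,\quad n\ge2, \tag{B}$$
$$u_{xt}=\bigl(a(u_x-1)\bigr)_x+e^{\kappa u}\sqrt{u_x(u_x-1)}. \tag{C}$$
In (A), $\omega=e^ux_1$. In (B), $\omega=e^{\kappa u}(\nu u_1^2/x_1+\gamma x_1)$ with $\nu=1/n-1\ne0$. In (C) we use the coordinates $s=u-x$ and $u$, in which
$$\omega=e^{\kappa u}\sqrt{u_1s_1},\qquad H=\partial_u+\partial_s,\qquad Z=z(\partial_u+\partial_s)-a\,\partial_u.$$

Let $\mathfrak b$ be the algebra of fields $\beta(u)\partial_u$ in $\mathfrak k$. In the next lemma, read $s$ for $x$ in case (C).

**Lemma 3.** *Let $\omega$ be proportional to $e^{\kappa u}u_1^\sigma x_1^{1-\sigma}$ modulo total derivatives, with $\sigma\in\{0,\frac12,2\}$, and let $\mathfrak b\ne\langle\partial_u\rangle$. If $\kappa=0$, then $\mathfrak b=\langle\partial_u,u\partial_u\rangle$. If $\kappa=1$, then $\mathfrak b=\langle\partial_u,e^{\lambda u}\partial_u\rangle$, where $-1/\lambda-\sigma$ is a nonnegative integer.*

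*Proof.* For $K\in\mathfrak k$, put $Z_j=\operatorname{ad}_K^jZ$. Then
$$\Delta Z_j=\sum_i\binom ji(K^{j-i}\omega)\operatorname{ad}_K^iH.$$
Take the first $Z_j$ that lies in the span of $\mathfrak k$ and its predecessors, and apply $\Delta$ to this relation. The coefficients of the predecessors must be constant. In a basis of $\mathfrak k$ containing $H$, the $H$-component then shows that $\omega,K\omega,\dots,K^j\omega$ are linearly dependent modulo total derivatives.

We may take $\omega=e^{\kappa u}u_1^\sigma x_1^{1-\sigma}$. For $K=e^{\lambda u}\partial_u$ we have
$$K^j\omega=\prod_{i=0}^{j-1}\bigl(\kappa+(i+\sigma)\lambda\bigr)\,e^{j\lambda u}\omega.$$
For $K=u\partial_u$ and $\kappa=1$, we have $K^j\omega=(u^j+\cdots)\omega$. For $K=u^2\partial_u$ and $\kappa=0$, where necessarily $\sigma>0$, the density $K^j\omega$ is a nonzero multiple of $u^j\omega$. The lemma now follows from (L1). ∎

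**Lemma 4.** *Suppose that $[H,Z]=Z$, and that $0\ne K\in\mathfrak k$ satisfies $[H,K]=\lambda K$ with $\lambda\ne0$. Put $K_j=\operatorname{ad}_Z^jK$. Then $l=1-2\lambda$ is a positive integer, and $K_l$ lies in the span of $H,Z,K_0,\dots,K_{l-1}$.*

*Proof.* The fields $H,Z,K$ are independent because $\omega$ is not a total derivative. By induction,
$$\Delta K_j\equiv j\bigl(\lambda+\tfrac{j-1}2\bigr)\,\omega\,K_{j-1}\pmod{H,Z,K_0,\dots,K_{j-2}}.$$
Apply $\Delta$ to the first relation expressing some $K_l$ through $H$, $Z$ and its predecessors. The coefficient of $K_{l-1}$ shows that $l(\lambda+\frac{l-1}2)\omega$ is a total derivative, so it vanishes. ∎

We also use leading parts with respect to the scaling $x\to x/\varepsilon$, $\varepsilon\to0$. Since the vanishing of minors survives the limit, the leading parts of fields in $M$ again generate a distribution of finite rank.

**Case (A), and case (B) with $a=e^u$, $\gamma\ne0$: the function $m$.** The leading part of $Z$ is proportional to $Z_*=(\int_0^ye^udx)\partial_u$. If $m'-m$ were nonconstant, the leading part of $P'-P$ would be $(m'-m)\partial_u$. By Lemma 3 with $\sigma=0$, the limiting distribution would then contain $e^{-u/j}\partial_u$ for a positive integer $j$.

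For $K=\varphi(x)e^{-u/j}\partial_u$, the field $\operatorname{ad}_K^{j+1}Z_*$ is a nonzero constant multiple of
$$\Bigl(\int_0^y\varphi^jdx\Bigr)\varphi\,e^{-u/j}\partial_u.$$
Starting from $\varphi=1$, we get polynomials $\varphi$ of unbounded degree, a contradiction. So $m'-m$ is constant. This excludes (B) with $a=e^u$, $\gamma\ne0$, and leaves $m=\beta e^u$ in (A).

**Case (A): the function $a$.** Let $N$ be the space of functions $h(u)$ with $h\partial_x\in\mathfrak k$. It is finite-dimensional and invariant under $\partial_u$, and it contains the nonconstant function $a'-a$. With $\eta_h=\int e^udh$,
$$[g\partial_x,[h\partial_x,Z]]=-(\eta_hg'+\eta_gh')\,\partial_x.$$
Hence $\eta_hg'+\eta_gh'\in N$ for all $g,h\in N$. This has three consequences.

1. If $u^je^{-u}\in N$, then $u^{2j+1}e^{-u}\in N$. So $e^{-u}\notin N$.
2. If $e^{(\mu-1)u}$ and $e^{(\mu'-1)u}$ are nonconstant elements of $N$ and $\mu+\mu'\ne0$, then $e^{(\mu+\mu'-1)u}\in N$. The sequence $\mu,2\mu,\dots$ must therefore reach $1$, so $\mu=1/l$ for an integer $l\ge2$. The same applies to $(l-1)/l$, whence $l=2$.
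3. If $u\in N$, then $e^u\in N$, which has just been excluded. The pair $e^{-u/2}$, $ue^{-u/2}$ would give $u\in N$.

Thus $N=\langle1,e^{-u/2}\rangle$, and $a=\alpha e^u+\epsilon e^{-u/2}$ up to a constant, with $\epsilon\ne0$. Subtracting elements of $\mathfrak k$, we take $Z=\zeta\partial_u-\alpha e^u\partial_x$ with $\zeta=z+\beta e^u$, so that $[H,Z]=Z$. For $K=e^{-u/2}\partial_x$, the bracket $[Z,K]$ equals
$$Y=-\tfrac12\zeta e^{-u/2}\partial_x+e^{u/2}\partial_u$$
modulo $H$. By Lemma 4, $[Z,Y]$ lies in the span of $H,Z,K,Y$.

Integration by parts gives $\delta_Yz=\frac12\zeta e^{u/2}-\frac23\beta e^{3u/2}+\mathrm{const}$. So the $u$-component of $[Z,Y]$ is $-\frac13\beta e^{3u/2}+\mathrm{const}$. On a generic curve this is a combination of $1,\zeta,e^{u/2}$ only if $\beta=0$.

Then $\delta_Zz=\frac12z^2-\frac12\alpha e^{2u}+\mathrm{const}$, and the $x$-component is $\frac54\alpha e^{3u/2}+\mathrm{const}\cdot e^{-u/2}$. This is a combination of $e^u$, $e^{-u/2}$, $ze^{-u/2}$ only if $\alpha=0$. The resulting equation is equivalent to (5).

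**Case (B) with $a=e^u$, $\gamma=0$.** Here $(m'-m)\partial_u\in\mathfrak b$. Lemma 3 with $\sigma=2$ gives $m=\beta e^u+\epsilon e^{\lambda u}$, where $\epsilon\ne0$ and $-1/\lambda\in\{2,3,\dots\}$. We remove the last term from $Z$, and Lemma 4 gives $\lambda=-1/2$.

Put $v=e^{u/2}$, $w=dv/dx$ and $\zeta=\int_0^yw\,dv$. Then $\partial_v\in\mathfrak k$, and
$$Z=\bigl(2\nu\zeta v+\tfrac12\beta v^3\bigr)\partial_v-v^2\partial_x,\qquad Y=[\partial_v,Z]=\bigl(2\nu\zeta+\tfrac32\beta v^2\bigr)\partial_v-2v\,\partial_x.$$
By Lemma 4, $[Z,Y]$ lies in the span of $v\partial_v,\partial_v,Z,Y$. Its $x$-component is $2\beta v^3$. Hence $\beta=0$, and $Z$, $Y$ do not enter the expansion.

Using $\delta\zeta=\int(2w\,d\,\delta v-w^2\,d\,\delta x)$, we find the $v$-component
$$4\nu(2\nu+1)\Bigl(\int_0^yvw^2dv-v\int_0^yw^2dv\Bigr).$$
It is affine in $v$ only if $2\nu+1=0$, that is, $n=2$. The resulting equation is equivalent to (6).

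**Case (B) with $a=u$.** Here $m'\partial_u\in\mathfrak b$. By Lemma 3, $m$ is quadratic and $u\partial_u\in\mathfrak k$. We normalize $m=u^2/2$.

If $\gamma\ne0$, separating $Z$ into eigenvectors of $\operatorname{ad}(u\partial_u)$ gives $x\partial_u$ and a field with leading part $\frac12u^2\partial_u$. This contradicts (12).

If $\gamma=0$, the equation is $u_{xt}=uu_{xx}+u_x^2/n+uu_x$. Put $w=e^{-x}/p$. Then $Dw=-e^{-x}/n$, the operator $\partial=w^nD_x$ commutes with $D$, and (10) holds with $\Pi=-w^{n+1}/(n+1)$. The functions $w,Dw,D^2w,\dots$ replace $p,x,u,q_1,\dots$ as coordinates. As in Section 4, a nontrivial $D_x$-integral requires $\partial_w$ and $w^{n+1}\partial_w$ to generate a finite-dimensional algebra. They do not for $n\ge2$.

**Case (C).** Here $(a'-\kappa a)\partial_u\in\mathfrak b$, and Lemma 3 applies with $\sigma=1/2$.

If $\kappa=0$, then $a$ is quadratic and $\mathfrak b=\langle\partial_u,u\partial_u\rangle$. The terms $z\partial_u$ and $z\partial_s$ of $Z$ have eigenvalues $\mp\frac12$ for $\operatorname{ad}(u\partial_u)$, and the other terms have integer eigenvalues. Hence $u^2\partial_u\in\mathfrak b$, a contradiction.

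If $\kappa=1$, then $a=\alpha e^u+\epsilon e^{\lambda u}$ up to a constant, with $\epsilon\ne0$ and $\lambda=-2/(2i+1)$. We remove the last term from $Z$, and Lemma 4 gives $\lambda=-2$. For $K=e^{-2u}\partial_u$ we have $K\omega=0$ and $[K,[K,Z]]=-3\alpha e^{-3u}\partial_u$. So $\alpha=0$.

With $v=e^{2u}/2$, we now have $K=\partial_v$, $\omega=\sqrt{v_1s_1}$ and $Z=z(2v\partial_v+\partial_s)$. For a polynomial $h(s)$, put
$$z_h=\int_0^yh\omega\,dy,\qquad \tilde h=\int_0^yh\,ds,\qquad Y_h=z_h\partial_v.$$
Then $Y_1=\frac12[K,Z]\in M$. The variations
$$\delta_{Y_h}\omega=\tfrac12hs_1,\qquad \delta_Z\omega=z\omega+vs_1+\tfrac12v_1$$
give
$$[Y_h,Z]=\Bigl(2zz_h-\int_0^y(h+h')z\omega\,dy+\int_0^y\bigl(\tilde h-\tfrac12h\bigr)dv\Bigr)\partial_v+\tfrac12\tilde h\,\partial_s,$$
$$[Y_1,[Y_h,Z]]=Y_g,\qquad g=\tfrac12\bigl(3\tilde h+(s-s(0))(h-h')-h\bigr).$$
The degree of $g$ exceeds that of $h$ by one. So $M$ contains all the independent fields $Y_{s^j}$, a contradiction.

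This completes the proof of the Theorem.

## 9. Conclusion

We have found all Darboux integrable equations of class (1). The quadratic and exp-Rabelo equations belong to the families (2) and (4), while the cubic and sine-Rabelo equations are not Darboux integrable at any order. The list also contains the contact equivalent equations (5) and (6), solved by means of (11), and equation (7), which reduces to a third-order linear ODE. The classification is local and holomorphic. Equations whose characteristic speed also depends on $u_x$ are not covered.

## Appendix: Three forms of $B$

The first part of this argument is standard for quasi-exactly solvable operators [12]. The operators $\Lambda_u=(B/a')\partial_p-p$ preserve the space $V$ of Lemma 1, which contains $1$ and $p$. If $B/a'$ does not depend on $u$, we have form (I). Assume that it does.

A first-order operator annihilating $V$ is zero, so the algebra generated by $1$ and the $\Lambda_u$ is finite-dimensional. Its elements of order zero are constants, since they have eigenvectors in $V$. The symbols of the $\Lambda_u$ are not all constant multiples of one field, since otherwise multiplication by $p$ would belong to the algebra.

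By (L1), the algebra contains operators $T_1,T_2$ with symbols $\partial_z$, $z\partial_z$ in some coordinate $z$. Adding a constant to $T_1$, we may assume $[T_1,T_2]=T_1$. Conjugation by a function $Q$ turns them into $\partial_z$ and $z\partial_z+\mathrm{const}$. So $QV$ is the space of polynomials of degree at most $n$, for some $n\ge1$, and it contains $Q$.

The first-order operators preserving this space are spanned by $1$, $\partial_z$, $z\partial_z$, $z^2\partial_z-nz$, which represent $\mathfrak{gl}_2$ on binary forms. A nonzero difference $\Lambda_{u_1}-\Lambda_{u_2}$ annihilates $1$. Hence $Q$ is an eigenvector of a nonscalar element of $\mathfrak{gl}_2$, and after a Möbius transformation $Q=z^k$ with $0\le k\le n/2$. Therefore
$$\Lambda_u=\alpha\bigl(z^2\partial_z-(n-k)z\bigr)+\epsilon z\partial_z+\gamma(\partial_z+k/z)-p_0,$$
with coefficients that may depend on $u$. Comparing terms, we get
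$$p=p_0+(n-k)\alpha z-k\gamma/z,\qquad B/a'=(\alpha z^2+\epsilon z+\gamma)\,dp/dz.$$
The first equality shows that $\alpha$, $k\gamma$ and $p_0$ are constant.

If $k\gamma=0$ or $\alpha=0$, then $B/a'$ is quadratic in $p$ with leading coefficient $1/(n-k)$ or $1/k$, respectively. This is form (II).

Otherwise, put $S=z\,dp/dz$. Then $S^2=(p-p_0)^2+4k(n-k)\alpha\gamma$, and $\alpha z+\gamma/z$ is a constant combination of $S$ and $p-p_0$. This is form (III).
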